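\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\vs}{\varsigma}

\title{The critical H\"older exponent in PDE-constrained regression\\ for the divergence form equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of the conductivity $f>0$ in the boundary value problem
$$\nabla\cdot(f\nabla u)=g\text{ on }\cO,\qquad u=0\text{ on }\partial\cO,$$
from its solution $u_f$, observed exactly or in Gaussian white noise. Here $\cO\subset\R^d$ is a bounded smooth domain and $g>0$ is a given smooth source. We determine how much H\"older regularity of $f$ this requires when $d\ge3$: the critical exponent is $1/4$. For $1/4<\alpha<1/2$ we prove the stability estimate
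$$\|f_1-f_2\|_{L^2}\lesssim\|u_{f_1}-u_{f_2}\|_{H^1}^{(4\alpha-1)/(6\alpha)}$$
on $C^\alpha$-balls, and we show that its exponent is optimal. For $\alpha<1/4$, every smooth conductivity is a $C^\alpha$-limit of conductivities that share their solution with an infinite-dimensional family of others. Consequently $f$ can be estimated at a polynomial rate over a $C^\alpha$-ball if and only if $\alpha>1/4$. The positive results cover log-normal conductivities with exponential covariance. They rest on the fact that the flux $f\nabla u_f$ has twice the regularity of $f$ in coordinates that are harmonic for $1/f$.
\end{abstract}

\section{Introduction}

The properties of a medium often have to be inferred from measurements of a field inside it. A standard example is the `Darcy problem'
\begin{equation}\label{pde}
\begin{cases}\nabla\cdot(f\nabla u)=g&\text{on }\cO,\\ u=0&\text{on }\partial\cO,\end{cases}
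\end{equation}
in which the source $g>0$ is known and the conductivity $f>0$ is not. One observes the solution $u=u_f$ in the regression model
\begin{equation}\label{data}
Y^{(\eps)}=u_f+\eps\mathbb W,\qquad\eps>0,
\end{equation}
where $\mathbb W$ is Gaussian white noise in $L^2(\cO)$.

The statistical theory of \eqref{data} has been developed mainly for smooth $f$. Nickl, van de Geer and Wang \cite{NVW} obtained convergence rates for penalised least squares estimators over Sobolev classes of order larger than $(d/2+2)\vee(2d-1)$. They first estimate $u_f$ and then apply a stability estimate for $u_f\mapsto f$, whose closer study they left open. The same route gives rates for Bayes methods \cite{GN,N23} and for estimators computable in polynomial time \cite{W26}. Minimax rates have recently been found for $f$ near a constant \cite{RW} and for linear functionals of $f$ \cite{LCH}.

The conductivities used in applications are much rougher. A common model in groundwater flow takes $\log f$ to be a Gaussian field with exponential covariance, see \cite{Ch}. Its paths lie in $C^\alpha$ for $\alpha<1/2$, but not in $H^{1/2}$. To our knowledge, it has not been known whether even the noiseless solution $u_f$ determines such an $f$. The classical identifiability theorem of Richter \cite{R81} needs differentiable coefficients. The closest earlier work is that of Bonito, Cohen, DeVore, Petrova and Welper \cite{BCDPW}; see also \cite{BN}. They prove H\"older stability for coefficients in $H^s$, $s>1/2$, of vanishing mean oscillation, which covers $C^\alpha$ for $\alpha>1/2$. They ask what happens without regularity, and what the best stability exponents are.

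We show that for $d\ge3$ the problem has a sharp threshold in the H\"older scale, located at $\alpha=1/4$. Above it, $f$ is identifiable and a least squares estimator converges at a polynomial rate. For $1/4<\alpha<1/2$ we also find the optimal stability exponent. Below the threshold, identifiability fails arbitrarily close to every smooth conductivity, and no estimator is consistent.

The value $1/4$ can be explained informally. If $u_{f_1}=u_{f_2}=u$, then $\sigma=f_2/f_1-1$ solves the continuity equation $\nabla\cdot(\sigma V)=0$ driven by the flux $V=f_1\nabla u$. Uniqueness follows if $\sigma^2$ obeys the chain rule. By the commutator argument of Constantin, E and Titi \cite{CET}, this is so when twice the H\"older exponent of $\sigma$ plus that of $V$ exceeds one, which suggests the threshold $1/3$ of Onsager's conjecture. But a Darcy flux is not an arbitrary $C^\alpha$ field. We find a change of variables that makes it $C^{2\alpha}$, and the condition becomes $4\alpha>1$. No further gain is possible, because oscillations of $f$ of amplitude $\delta$ can push the streamlines sideways with a net drift of order $\delta^2$. When $4\alpha<1$, such drifts suffice to build a non-zero $\sigma$ out of arbitrarily fine scales.

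Section \ref{sec-res} states the results and Section \ref{sec-pfs} proves them. The proofs use PDE lemmas, established in Section \ref{sec-pde}, and an approximation lemma, established in Section \ref{sec-ref}.

\subsection{Preliminaries and notation}

Throughout, $\cO\subset\R^d$, $d\ge2$, is a bounded connected $C^\infty$-domain, and $g\in C^\infty(\bar\cO)$ satisfies $\min g>0$. For continuous $f>0$ on $\bar\cO$ we write $u_f\in H^1_0(\cO)$ for the weak solution of \eqref{pde}. For $0<\alpha<1$ let $[\cdot]_\alpha$ be the H\"older seminorm and $\|f\|_{C^\alpha}=\|f\|_\infty+[f]_\alpha$. The parameter spaces are
$$\cF_\alpha(R)=\{f\in C^\alpha(\bar\cO):\ f\ge1/R,\ \|f\|_{C^\alpha}\le R\},\qquad R>1.$$
Each contains a $C^\alpha$-neighbourhood of the constant $1$. We write $\nabla^kh$ for the array of $k$-th derivatives of $h$ and $e_i$ for the standard basis vectors. The mean of a $2\pi$-periodic function of the variable $\vs$ is $\langle\cdot\rangle$. The symbols $\lesssim$ and $\asymp$ hide positive multiplicative constants.

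\section{Results for the divergence form equation}\label{sec-res}

\subsection{Stability above the threshold}

\begin{thm}[Stability]\label{thm-stab}
Let $d\ge2$, $R>1$ and $0<\beta\le\alpha<1/2$ with $\alpha+\beta>1/2$. There is a constant $C$ such that for all $f_1\in\cF_\alpha(R)$ and $f_2\in\cF_\beta(R)$,
$$\|f_1-f_2\|_{L^2}\le C\|u_{f_1}-u_{f_2}\|_{H^1}^{\frac{2\alpha+2\beta-1}{4\alpha+2\beta}}.$$
In particular, for $1/4<\alpha<1/2$,
\begin{equation}\label{stab}
\|f_1-f_2\|_{L^2}\le C\|u_{f_1}-u_{f_2}\|_{H^1}^{\frac{4\alpha-1}{6\alpha}},\qquad f_1,f_2\in\cF_\alpha(R),
\end{equation}
and $f\mapsto u_f$ is injective on the positive functions in $\bigcup_{\alpha>1/4}C^\alpha(\bar\cO)$.
\end{thm}

Nothing is assumed about the critical points of $u_f$ or the boundary values of $f$.

\subsection{Optimality of the threshold and of the exponent}

\begin{thm}[Non-identifiability]\label{thm-non}
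Let $d\ge3$, $0<\alpha<1/4$ and $0\le s<1/2-\alpha$. Let $f_0\in C^\infty(\bar\cO)$ be positive and let $\cO_0\subset\cO$ be open and non-empty. Then there are positive functions $f$, equal to $f_0$ outside $\cO_0$ and with $\|f-f_0\|_{C^\alpha}+\|f-f_0\|_{H^s}$ arbitrarily small, that have the following property. There is an infinite-dimensional linear space $\mathcal N\subset C^\alpha\cap H^s$ of functions supported in $\cO_0$ such that
$$u_{f+h}=u_f\qquad\text{for all }h\in\mathcal N\text{ with }f+h>0.$$
\end{thm}

Taking $\alpha$ small gives continuous counterexamples in $H^s$ for every $s<1/2$. So the number $1/2$ in the Sobolev result of \cite{BCDPW} cannot be lowered either.

\begin{thm}[Optimal exponent]\label{thm-opt}
Let $d\ge3$, $R>1$, $1/4\le\alpha<1/2$ and $\theta>(4\alpha-1)/(6\alpha)$. There are $f_q\ne f_q'$ in $\cF_\alpha(R)$, $q\in\mathbb N$, such that
$$\|u_{f_q}-u_{f_q'}\|_{H^1}^\theta=o\big(\|f_q-f_q'\|_{L^2}\big)\qquad\text{as }q\to\infty.$$
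\end{thm}

Thus the exponent in \eqref{stab} is the best possible, and at $\alpha=1/4$ no H\"older stability estimate holds.

\subsection{Convergence rates}

Let $\E^\eps_f$ denote expectation in the model \eqref{data}, and define the minimax risk
$$\mathcal R_\alpha(\eps)=\inf_{\tilde f}\sup_{f\in\cF_\alpha(R)}\E^\eps_f\|\tilde f(Y^{(\eps)})-f\|_{L^2}.$$
Put $\delta_\eps=\eps^{2(\alpha+1)/(2\alpha+2+d)}$. Let $\mathcal S_\eps\subset\cF_\alpha(R)$ be a set of minimal cardinality such that $\{u_f:f\in\mathcal S_\eps\}$ is a $\delta_\eps$-net of $\{u_f:f\in\cF_\alpha(R)\}$ in $L^2$. We consider the least squares estimator
$$\hat f_\eps\in\arg\max_{f\in\mathcal S_\eps}\big\{2\langle Y^{(\eps)},u_f\rangle_{L^2}-\|u_f\|_{L^2}^2\big\}.$$

\begin{cor}\label{cor}
Let $R>1$.
\begin{enumerate}
\item If $d\ge2$ and $1/4<\alpha<1/2$, then for $0<\eps<1$,
$$\sup_{f\in\cF_\alpha(R)}\E^\eps_f\|\hat f_\eps-f\|_{L^2}\lesssim r_\eps:=\eps^{\frac{4\alpha-1}{3(2\alpha+2+d)}}.$$
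\item If $d\ge3$, then $\limsup_{\eps\to0}\eps^{-\theta}\mathcal R_{1/4}(\eps)=\infty$ for every $\theta>0$.
\item If $d\ge3$ and $\alpha<1/4$, then $\inf_{\eps>0}\mathcal R_\alpha(\eps)>0$.
\end{enumerate}
Hence, for $d\ge3$, the minimax risk decays like a power of $\eps$ or faster if and only if $\alpha>1/4$.
\end{cor}

\subsection{Remarks and discussion}

\begin{rem}[Rough priors]
Let $\Pi$ be a prior concentrated on the positive functions in $C^\alpha(\bar\cO)$, $1/4<\alpha<1/2$, for instance the log-normal law with exponential covariance. Draw $f$ from $\Pi$, then $Y^{(\eps)}$ from \eqref{data}, then $f'$ from the posterior. The pairs $(f,Y^{(\eps)})$ and $(f',Y^{(\eps)})$ have the same law. Comparing both $f$ and $f'$ with $\hat f_\eps$ gives, for all $R>1$ and $M_\eps>0$,
$$\Pr\big(\|f'-f\|_{L^2}>M_\eps r_\eps\big)\le2\Pi(\cF_\alpha(R)^c)+C(R)/M_\eps.$$
The left side therefore tends to zero if $M_\eps\to\infty$. So the posterior contracts at the rate $r_\eps$ when the truth is drawn from the prior.
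\end{rem}

\begin{rem}[Origin of the techniques]
The weighted functional in the proof of Theorem \ref{thm-stab} is taken from \cite{BCDPW}, and the commutator estimate from \cite{CET}. Coordinates harmonic for $f$ are used in homogenisation to improve the regularity of $u_f$, see \cite{OZ}. We have not seen the use of $1/f$ to improve the regularity of the flux (Lemma \ref{lem-flux}). Effective regularity and uniqueness thresholds for \emph{random} H\"older velocity fields are studied in \cite{CHR}.

The proof of Theorem \ref{thm-non} is an iteration of convex integration type \cite{DS,MS}. The idea of confining the error to short time intervals comes from \cite{I18}, see also \cite{CL}. Cascades of mixing flows in transport equations appear in \cite{D03}, and alternating shears in \cite{CCS,AV}. In those transport problems the velocity can be chosen freely. Here it must be a gradient multiplied by the transported coefficient itself. We meet this constraint with the classical Stokes drift of a travelling wave, computed by averaging \cite{SVM}. For the different problem of boundary measurements, non-uniqueness of bounded measurable conductivities is announced in \cite{OAI}.
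\end{rem}

\begin{rem}[What is not proved]
We do not decide identifiability at exactly $\alpha=1/4$. We do not claim that the rate $r_\eps$ is minimax optimal, or that $\hat f_\eps$ can be computed efficiently. The counterexamples need two directions transversal to the flow and say nothing about $d=2$.
\end{rem}

\section{Proofs of the main results}\label{sec-pfs}

\subsection{Proof of Theorem \ref{thm-stab}}

Constants in this proof depend only on $\cO,g,\alpha,\beta,R$.

1. Put $u=u_{f_1}$, $V=f_1\nabla u$, $\sigma=f_2/f_1-1$ and $h=f_2\nabla(u_{f_1}-u_{f_2})$. Then $\|\sigma\|_{C^\beta}\lesssim1$ and, weakly,
\begin{equation}\label{two}
\nabla\cdot V=g,\qquad\nabla\cdot(\sigma V)=\nabla\cdot h.
\end{equation}
For Lipschitz $\psi$ let $\mathcal E(\psi)=\int_\cO\sigma^2(g\psi-V\cdot\nabla\psi)$. By Lemma \ref{lem-basic} below,
\begin{equation}\label{coer}
\mathcal E(-u)=\int_\cO\sigma^2\big(g|u|+f_1|\nabla u|^2\big)\gtrsim\|\sigma\|_{L^2}^2.
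\end{equation}

2. Let $B=B(x_0,r)\subset\cO$ with $r\le r_0\le1$ as in Lemma \ref{lem-flux}. Let $\psi$ be supported in $B(x_0,r/4)$, with $|\psi|\lesssim r$ and $|\nabla\psi|\lesssim1$. We claim that for $0<\ell\le r/16$,
\begin{equation}\label{local}
|\mathcal E(\psi)|\lesssim\int_B\big(\ell^{2\alpha+2\beta-1}+\ell^\beta|\sigma|+\ell^{\beta-1}|h|\big).
\end{equation}
Take $\Phi$ from Lemma \ref{lem-flux}, applied to $f_1$. Regard $\sigma$, $\psi$ and
$$Z=\frac{D\Phi\,V}{\det D\Phi},\qquad\tilde h=\frac{D\Phi\,h}{\det D\Phi},\qquad\tilde g=\frac g{\det D\Phi}$$
as functions of $y=\Phi(x)$. Changing variables in the weak form of \eqref{two} and in $\mathcal E$ gives
$$\nabla\cdot Z=\tilde g,\qquad\nabla\cdot(\sigma Z)=\nabla\cdot\tilde h,\qquad\mathcal E(\psi)=\int\sigma^2(\tilde g\psi-Z\cdot\nabla\psi)\,dy.$$
The set $\Phi(B(x_0,r/2))$ contains the $r/8$-neighbourhood of the support of $\psi$. On it, $Z$ and $\tilde g$ are bounded in $C^\alpha$, and $[Z]_{2\alpha}\lesssim r^{-\alpha}$.

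Let a subscript $\ell$ denote convolution in $y$ with a standard mollifier of radius $\ell$. Integration by parts, together with the mollified equations, yields
\begin{align*}
\frac12\int\sigma_\ell^2(Z_\ell\cdot\nabla\psi-\tilde g_\ell\psi)&=\int\sigma_\ell Z_\ell\cdot\nabla(\psi\sigma_\ell)\\
&=\int\big(\sigma_\ell Z_\ell-(\sigma Z)_\ell+\tilde h_\ell\big)\cdot\nabla(\psi\sigma_\ell).
\end{align*}
The commutator is unchanged when constants are subtracted from $\sigma$ and $Z$. Hence
$$|\sigma_\ell Z_\ell-(\sigma Z)_\ell|\lesssim r^{-\alpha}\ell^{2\alpha+\beta},\qquad\text{while}\qquad|\nabla(\psi\sigma_\ell)|\lesssim1+r\ell^{\beta-1}.$$
The product of these bounds is at most $\ell^{\alpha+\beta}+\ell^{2\alpha+2\beta-1}\le2\ell^{2\alpha+2\beta-1}$. The term with $\tilde h_\ell$ contributes $O(\ell^{\beta-1}\int_B|h|)$. Removing the subscripts on the left side changes the integrand by $O(\ell^\beta|\sigma|+\ell^{2\beta})$, and $2\beta>2\alpha+2\beta-1$. This proves \eqref{local}.

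3. Take a Whitney partition of unity $(\zeta_k)$ of $\cO$. Thus there are balls $B_k=B(x_k,r_k)\subset\cO$ of bounded overlap, with $r_k\le r_0$ and $r_k\asymp\operatorname{dist}(x_k,\partial\cO)$, such that $\zeta_k$ is supported in $B(x_k,r_k/4)$ and $|\nabla\zeta_k|\lesssim1/r_k$. Since $u$ is Lipschitz and vanishes on $\partial\cO$, the functions $\psi_k=-u\zeta_k$ satisfy the hypotheses of Step 2.

Fix $\ell\in(0,1]$. The balls with $r_k<16\ell$ have total measure $O(\ell)$, and for them we use $|\mathcal E(\psi_k)|\lesssim|B_k|$. For the others we use \eqref{local}. Summing and using \eqref{coer},
$$\|\sigma\|_{L^2}^2\lesssim\ell^{2\alpha+2\beta-1}+\ell^\beta\|\sigma\|_{L^2}+\ell^{\beta-1}\|h\|_{L^1}.$$
By Young's inequality the middle term can be dropped. If $h=0$, let $\ell\to0$. Otherwise choose $\ell^{2\alpha+\beta}\asymp\|h\|_{L^1}$, which is possible as $\|h\|_{L^1}\lesssim1$. Since $\|h\|_{L^1}\lesssim\|u_{f_1}-u_{f_2}\|_{H^1}$ and $|f_1-f_2|\le R|\sigma|$, the theorem follows. \qed

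\subsection{Reduction to a continuity equation}\label{sec-red}

From now on $p=d-1\ge2$. Let $f_0$ and $\cO_0$ be as in Theorem \ref{thm-non}, and put $u_0=u_{f_0}$. Since $g>0$, there is $x_0\in\cO_0$ with $\nabla u_0(x_0)\ne0$. Near $x_0$ choose smooth coordinates $(y,t)\in\R^p\times\R$ with $t=u_0-u_0(x_0)$ and with $y$ constant along the integral curves of $\nabla u_0$. After a dilation of $y$, a neighbourhood of $[-2,2]^p\times[0,T]$ corresponds to a subset of $\cO_0$, for some $T\in(0,1]$. Write $dx=J\,dy\,dt$ and
$$m_0=f_0J|\nabla u_0|^2,\qquad\Gamma_{ik}=\frac{\nabla y_i\cdot\nabla y_k}{|\nabla u_0|^2}.$$
We extend $m_0$ and $\Gamma$ from $[-2,2]^p\times[0,T]$ to $\R^p\times[0,T]$, keeping them uniformly positive (definite) with bounded derivatives.

Given small functions $w,\mu$ supported in $[-2,2]^p\times[0,T]$, set
\begin{equation}\label{dict}
u=u_0+w,\qquad f=f_0\,\frac{1+\mu/m_0}{1+\partial_tw},\qquad v[w]=\frac{\Gamma\nabla_yw}{1+\partial_tw}.
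\end{equation}
Since $\nabla y_i\cdot\nabla u_0=0$, every test function $\varphi$ supported in the chart satisfies
$$\int f\nabla u\cdot\nabla\varphi\,dx=\int(m_0+\mu)\big(\partial_t\varphi+v[w]\cdot\nabla_y\varphi\big)\,dy\,dt.$$
Subtracting the case $w=\mu=0$, we see that $u=u_f$ if and only if, weakly,
\begin{equation}\label{cont}
\partial_t\mu+\nabla_y\cdot\big((m_0+\mu)v[w]\big)=0.
\end{equation}
We shall construct one $w$ for which \eqref{cont} has many solutions $\mu$.

For a closed cube $Q\subset\R^p$ and a function $h$ on $\R^p$, define the weak norm
$$\|h\|_{-,Q}=\inf\{\|\Lambda\|_\infty:\ h=\nabla\cdot\Lambda\text{ on }\R^p,\ \Lambda=0\text{ outside }Q\}.$$
When finite, the infimum is attained, by weak-$*$ compactness. The first lemma says that \eqref{cont} can imitate a shear. It is proved in Section \ref{sec-shear}.

\begin{lem}\label{lem-shear}
Fix $K\ge1$, $k_0\in\mathbb N$ and constants $(C_k)_{k\ge0}$. There are $C_*\ge1$ and $\delta_*\in(0,1]$, depending only on these and on $m_0,\Gamma$, with the following property. Let $i\ne j$, let $I=[t_0,t_0+\tau]\subset[0,T]$, and let $\lambda>0$ satisfy $\delta:=(\lambda\tau)^{-1/2}\le\delta_*$. Let $\chi$ be smooth and supported in a cube $Q\subset[-2,2]^p$, with $\|\nabla^k\chi\|_\infty\le C_k\lambda^{k/2}$ for all $k$. Then there are a smooth $w$, supported in $Q\times\operatorname{int}I$, and a function $b:I\to[0,1]$ with $b(t_0)=0$ and $b(t_0+\tau)=1$, such that:
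\begin{enumerate}
\item $\|\nabla_{y,t}^kw\|_\infty\le C_*\delta\lambda^{k-1}$ for $k=0,1,2$.
\item Let $\mu^{\rm in}$ be smooth with $\|\nabla^k\mu^{\rm in}\|_\infty\le\lambda^k$ for $0\le k\le k_0+1$, and suppose $\chi=1$ within distance $K/\lambda$ of its support. Then the solution $\mu$ of \eqref{cont} on $I$ with $\mu(t_0)=\mu^{\rm in}$ is smooth and supported in $Q$. With $\bar\mu(y,t)=\mu^{\rm in}(y-b(t)K\lambda^{-1}\cos(\lambda y_j)e_i)$ we have, at every $t\in I$,
$$\|\nabla_y^k(\mu-\bar\mu)\|_\infty\le C_*\delta\lambda^k\quad(0\le k\le k_0),\qquad\|\mu-\bar\mu\|_{-,Q}\le C_*\delta/\lambda.$$
\end{enumerate}
\end{lem}

Now fix $\gamma,\eta>0$ with
\begin{equation}\label{quarter}
4\gamma+5\eta<1,
\end{equation}
and let $k_0=\lceil2/\eta\rceil$. Call $(\mu^-,\mu^+)$ an \emph{$(A,\lambda,Q)$-pair} if $\mu^\pm$ are smooth, are supported in $Q$, and satisfy
$$\|\nabla^k\mu^\pm\|_\infty\le A\lambda^k\quad(1\le k\le k_0),\qquad\|\mu^+-\mu^-\|_{-,Q}\le A/\lambda.$$
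The second lemma replaces the passage from $\mu^-$ to $\mu^+$ by a fixed sequence of shears, separated by jumps at a finer scale. It is proved in Section \ref{sec-ref}. Let $i_l,j_l\in\{1,\dots,p\}$ be congruent to $l$ and $l+1$ modulo $p$. They are distinct because $p\ge2$.

\begin{lem}\label{lem-ref}
There are $M\ge4$, $K\in[1,M]$ and $n\in\mathbb N$ with $2n+1\le M^{2\gamma+5\eta}$, depending only on $\gamma,\eta,p$, with the following property. Let $(\mu^-,\mu^+)$ be an $(A,\lambda,Q)$-pair, and put $A'=M^{-\gamma}A$ and $\lambda'=M\lambda$. Let $Q'$ be a cube containing the $3/\lambda$-neighbourhood of $Q$. Then there are smooth $\mu_1^0,\dots,\mu_n^0$, supported within distance $2/\lambda$ of $Q$, such that the functions
$$\mu_l^b(y)=\mu_l^0\big(y-b(K/\lambda')\cos(\lambda'y_{j_l})e_{i_l}\big),\qquad b\in[0,1],$$
satisfy:
\begin{enumerate}
\item[(i)] $\|\nabla^k\mu_l^b\|_\infty\le\frac12A'(\lambda')^k$ for $1\le k\le k_0+1$;
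\item[(ii)] $\|\mu_l^b-\mu^-\|_\infty\le MA$, and also $\|\mu^+-\mu^-\|_\infty\le MA$;
\item[(iii)] the differences $\mu_1^0-\mu^-$, $\ \mu_{l+1}^0-\mu_l^1$ $(1\le l<n)$ and $\mu^+-\mu_n^1$ have $\|\cdot\|_{-,Q'}$-norm at most $\frac12A'/\lambda'$.
\end{enumerate}
\end{lem}

\subsection{Proof of Theorems \ref{thm-non} and \ref{thm-opt}}

\paragraph{Step 1: Parameters.}
Take $M,K,n$ from Lemma \ref{lem-ref}. Let $Q_q=[-2+2^{-q},2-2^{-q}]^p$ for $q\ge0$. Choose smooth $\chi_q$ supported in $Q_{q+1}$, equal to $1$ within distance $2^{-q-2}$ of $Q_q$, and with $\|\nabla^k\chi_q\|_\infty\le C_k2^{qk}$. Take the corresponding $C_*,\delta_*$ from Lemma \ref{lem-shear}, and let $\kappa=\min\{\delta_*,1/(2C_*)\}$. For a free parameter $\lambda_0\ge12$ put
$$\lambda_q=\lambda_0M^q,\qquad\tau_q=\tfrac T3M^{-(1-2\gamma)q},\qquad A_q=\kappa^{-1}(\lambda_q\tau_q)^{-1/2}=A_0M^{-\gamma q}.$$
Implied constants below do not depend on $\lambda_0$ or $q$. In particular $A_0\asymp\lambda_0^{-1/2}$. We take $\lambda_0$ so large that $3M\sum_qA_q\le1$, and then $\tau_q^{-1}\le\lambda_q$. By \eqref{quarter},
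\begin{equation}\label{fit}
(2n+1)\tau_{q+1}\le\tau_q.
\end{equation}
This is the point at which the threshold $1/4$ enters.

\paragraph{Step 2: Iteration.}
Call $\mu^*$ \emph{admissible} if $(0,\mu^*)$ is an $(A_0,\lambda_0,Q_0)$-pair and $\|\mu^*\|_\infty\le A_0$. Given such a $\mu^*$, we construct smooth $w_q$ and Lipschitz $\mu_q$, supported in $Q_q\times[0,T]$, and families $\mathcal I_q$ of $2(n+1)^q$ non-overlapping intervals of length $\tau_q$, such that:
\begin{enumerate}
\item[(a)] on each $I\in\mathcal I_q$ we have $w_q=0$, the function $\mu_q$ is affine in $t$, and its values at the end points of $I$ form an $(A_q,\lambda_q,Q_q)$-pair;
\item[(b)] $(w_q,\mu_q)$ solves \eqref{cont} for almost all $t$ outside these intervals;
\item[(c)] $\|\mu_q\|_\infty\le A_0+2M\sum_{q'<q}A_{q'}$.
\end{enumerate}
Neither $w_q$ nor $\mathcal I_q$ will depend on $\mu^*$.

Let $w_0=0$ and $\mathcal I_0=\{[0,T/3],[2T/3,T]\}$. Let $\mu_0$ equal $\mu^*$ on $[T/3,2T/3]$, vanish at $t=0$ and $t=T$, and be affine on the two intervals of $\mathcal I_0$.

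To pass from $q$ to $q+1$ we make changes only on the intervals $I\in\mathcal I_q$. Let $\mu^-,\mu^+$ be the values of $\mu_q$ at the left and right end points of $I$. Apply Lemma \ref{lem-ref} with $Q'=Q_{q+1}$, noting that $3/\lambda_q\le2^{-q-2}$. By \eqref{fit} we can mark $2n+1$ consecutive subintervals of length $\tau_{q+1}$, starting at the left end of $I$.
\begin{itemize}
\item On the $2l$-th subinterval, let $w_{q+1}$ be the function of Lemma \ref{lem-shear} for $i_l,j_l,\lambda_{q+1},\chi_q$, and let $\mu_{q+1}$ solve \eqref{cont} with initial value $\mu_l^0$.
\item On what remains of $I$ after the marked subintervals, let $w_{q+1}=0$ and $\mu_{q+1}=\mu^+$.
\item On the $n+1$ odd subintervals, let $w_{q+1}=0$ and interpolate $\mu_{q+1}$ affinely, so that it is continuous. These subintervals make up $\mathcal I_{q+1}$.
\end{itemize}
Lemma \ref{lem-shear} applies. Indeed $\delta=\kappa A_{q+1}\le\delta_*$ and $2^q\le\lambda_{q+1}^{1/2}$. The bounds on $\mu_l^0$ follow from (i), (ii) and (c), and the support condition follows from $K/\lambda_{q+1}\le1/\lambda_q$.

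Since $C_*\delta\le A_{q+1}/2$, parts (i) and (iii) give (a) at level $q+1$. For the end values $\mu^\pm$ we use here that $A_q\lambda_q^k\le A_{q+1}\lambda_{q+1}^k$ when $k\ge1$. Property (b) holds by construction. By (ii) we have $|\mu_{q+1}-\mu^-|\le2MA_q$ on $I$, which gives (c).

\paragraph{Step 3: Estimates.}
On each $I\in\mathcal I_q$, both $\mu_q$ and $\mu_{q+1}$ have $(y,t)$-gradient $O(A_q\lambda_q)$. For $\nabla_y$ this follows from (a), (i) and Lemma \ref{lem-shear}. For $\partial_t$ it follows from \eqref{cont} and part 1 of Lemma \ref{lem-shear} on the even subintervals, and from $\tau_{q+1}^{-1}\le\lambda_{q+1}$ on the affine pieces. Therefore the increment
$$\Delta_q=\big(\mu_{q+1}-\mu_q,\ \nabla_{y,t}(w_{q+1}-w_q)\big)$$
satisfies $\|\Delta_q\|_\infty\lesssim A_q$ and $\|\nabla\Delta_q\|_\infty\lesssim A_q\lambda_q$. Its support has measure $\lesssim(n+1)^q\tau_q$. By interpolation, for $0<\alpha<1$ and $0\le s<1$,
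\begin{align}
\|\Delta_q\|_{C^\alpha}&\lesssim A_q\lambda_q^\alpha\asymp\lambda_0^{\alpha-1/2}M^{(\alpha-\gamma)q},\label{inc-c}\\
\|\Delta_q\|_{H^s}&\lesssim A_q\lambda_q^s\big((n+1)^q\tau_q\big)^{1/2}\lesssim\lambda_0^{s-1/2}M^{(s+\gamma+3\eta-1/2)q}.\label{inc-h}
\end{align}
The function $\mu_0$ obeys the same bounds as $\Delta_0$.

Let $f_q[\mu^*]$ be the conductivity that \eqref{dict} assigns to $(w_q,\mu_q)$. For large $\lambda_0$, the functions $\mu_q$ and $\partial_tw_q$ are uniformly small. Then $f_q[\mu^*]-f_0$ is a smooth function of $(x,\mu_q,\partial_tw_q)$ that vanishes when the last two arguments do. So its $C^\alpha$- and $H^s$-norms are bounded by a multiple of those of $(\mu_q,\partial_tw_q)$.

By (a) and (b), the left side of \eqref{cont} for $(w_q,\mu_q)$ is the divergence of a field supported in $Q_q\times[0,T]$ and bounded by $A_q/(\lambda_q\tau_q)=\kappa^2A_q^3$. In the original variables,
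\begin{equation}\label{resid}
\nabla\cdot\big(f_q[\mu^*]\nabla(u_0+w_q)\big)=g+\nabla\cdot\Lambda_q\quad\text{on }\cO,\qquad\|\Lambda_q\|_\infty\lesssim A_q^3.
\end{equation}
Finally, the middle third of $[0,T]$ is never modified, so
\begin{equation}\label{middle}
f_q[\mu^*]-f_q[0]=f_0\mu^*/m_0\qquad\text{for }T/3\le t\le2T/3.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-non}]
Choose $\gamma>\alpha$ and $\eta$ such that \eqref{quarter} holds and $s+\gamma+3\eta<1/2$. The bounds \eqref{inc-c} and \eqref{inc-h} are then summable, and their sums tend to zero as $\lambda_0\to\infty$. Hence $w_q\to w$ in $C^1$ and $f_q[\mu^*]\to f[\mu^*]$ in $C^\alpha\cap H^s$, and $f[\mu^*]$ is as close to $f_0$ as we wish. By \eqref{resid},
$$u_{f[\mu^*]}=u_0+w\qquad\text{for every admissible }\mu^*.$$
Put $f=f[0]$, and let $\mathcal N$ be the span of the functions $f[\mu^*]-f$. Every $h\in\mathcal N$ satisfies $\nabla\cdot(h\nabla u_f)=0$, so $u_{f+h}=u_f$ whenever $f+h>0$. The divergence of any smooth field supported in $Q_0$ becomes admissible after multiplication by a small positive constant. So $\mathcal N$ is infinite-dimensional by \eqref{middle}.
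\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-opt}]
We stop the iteration at level $q$. Take $f_0=1$, and choose $\gamma<1/4$ so close to $1/4$ that
\begin{equation}\label{theta}
\theta>\frac{\alpha-\gamma}{3\alpha(1-2\gamma)}.
\end{equation}
This is possible because the right side tends to $(4\alpha-1)/(6\alpha)$. Choose $\eta$ satisfying \eqref{quarter}. Given $q$, define $\lambda_0$ by
$$\lambda_0^{\alpha-1/2}M^{(\alpha-\gamma)q}=c_0,$$
where $c_0$ is a small constant. Since $\gamma<\alpha<1/2$, we have $\lambda_0\to\infty$ as $q\to\infty$, and we consider only large $q$. Fix a non-zero $\chi\in C_c^\infty(Q_0)$ and let
$$\mu^*=c_1A_0\lambda_0^{-1}\partial_1\big(\chi(y)\sin(\lambda_0y_1)\big).$$
For a small constant $c_1$ this is admissible, and $\|\mu^*\|_{L^2}\asymp A_0$.

By \eqref{inc-c}, the functions $f_q=f_q[0]$ and $f_q'=f_q[\mu^*]$ are within $O(c_0)$ of $1$ in $C^\alpha$, so they lie in $\cF_\alpha(R)$. By \eqref{middle}, $\|f_q-f_q'\|_{L^2}\gtrsim A_0$. By \eqref{resid} and the energy estimate, both $u_{f_q}$ and $u_{f_q'}$ are within $O(A_q^3)$ of $u_0+w_q$ in $H^1$. Since $M^{(\alpha-\gamma)q}\asymp A_0^{-(1-2\alpha)}$,
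$$A_q=A_0M^{-\gamma q}\asymp A_0^{\alpha(1-2\gamma)/(\alpha-\gamma)}.$$
As $A_0\to0$, condition \eqref{theta} gives $A_q^{3\theta}=o(A_0)$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

1. By Lemma \ref{lem-basic}, the functions $u_f$, $f\in\cF_\alpha(R)$, are bounded in $C^{1+\alpha}(\bar\cO)$. A bounded set in this space has $\delta$-entropy $O(\delta^{-d/(1+\alpha)})$ in the supremum norm (extend to a ball and apply \cite[Theorem 2.7.1]{VW}). Hence $\log(2|\mathcal S_\eps|)\lesssim\delta_\eps^2/\eps^2$.

Given the true $f$, pick $f_*\in\mathcal S_\eps$ with $\|u_{f_*}-u_f\|_{L^2}\le\delta_\eps$. Let $\mathcal Z$ be the maximum of $|\mathbb W(u_{f'}-u_{f_*})|/\|u_{f'}-u_{f_*}\|_{L^2}$ over $f'\in\mathcal S_\eps$, with $0/0=0$. The Gaussian maximal inequality gives $\E\mathcal Z\lesssim\delta_\eps/\eps$. By the definition of $\hat f_\eps$, the error $a=\|u_{\hat f_\eps}-u_f\|_{L^2}$ satisfies
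$$a^2\le\delta_\eps^2+2\eps\mathcal Z(a+\delta_\eps).$$
Thus $a\le\delta_\eps+2\eps\mathcal Z$ and $\E a\lesssim\delta_\eps$. The interpolation inequality $\|h\|_{H^1}\lesssim\|h\|_{L^2}^{\alpha/(1+\alpha)}\|h\|_{C^{1+\alpha}}^{1/(1+\alpha)}$, the estimate \eqref{stab} and Jensen's inequality now bound the risk by a multiple of $\delta_\eps^{(4\alpha-1)/(6(1+\alpha))}=r_\eps$.

2. Take $f_q,f_q'$ from Theorem \ref{thm-opt} with $\alpha=1/4$. Choose positive $\eps_q\ge\|u_{f_q}-u_{f_q'}\|_{L^2}$ with $\eps_q^\theta=o(\|f_q-f_q'\|_{L^2})$, so that $\eps_q\to0$. At noise level $\eps_q$ the two laws have Kullback--Leibler divergence at most $1/2$. Le Cam's two-point bound gives $\mathcal R_{1/4}(\eps_q)\gtrsim\|f_q-f_q'\|_{L^2}$.

3. Theorem \ref{thm-non} with $f_0=1$ gives $f$ and $f+h\ne f$ in $\cF_\alpha(R)$ with the same solution. Hence $\mathcal R_\alpha(\eps)\ge\|h\|_{L^2}/2$ for all $\eps$.

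The last assertion for $\alpha\ge1/2$ follows from part 1 and the inclusion of H\"older spaces. \qed

\section{Some PDE lemmas}\label{sec-pde}

\subsection{Preliminaries}

We use two standard facts. Let $\Omega$ be a bounded smooth domain and let $a\in C^\alpha(\bar\Omega)$ be positive, $0<\alpha<1$.

The first is the Schauder estimate \cite[Theorems 8.16, 8.33, 8.34]{GT}. The solution $v\in H^1_0(\Omega)$ of $\nabla\cdot(a\nabla v)=h+\nabla\cdot\Lambda$ satisfies
\begin{equation}\label{schauder}
\|v\|_{C^{1+\alpha}}\le C(\|h\|_\infty+\|\Lambda\|_{C^\alpha}),
\end{equation}
where $C$ depends only on $\Omega$, $\alpha$ and upper bounds for $\|a\|_{C^\alpha}$ and $\|1/a\|_\infty$.

The second is Hopf's lemma for H\"older coefficients \cite{AN}. If $v\in C^1(\bar\Omega)$ is negative in $\Omega$, satisfies $\nabla\cdot(a\nabla v)\ge0$ weakly, and vanishes at $x\in\partial\Omega$, then $\nabla v(x)\ne0$.

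\begin{lem}\label{lem-basic}
Uniformly over $f\in\cF_\alpha(R)$ we have $\|u_f\|_{C^{1+\alpha}}\lesssim1$, $u_f\le0$, and $|u_f|+|\nabla u_f|^2\gtrsim1$ on $\bar\cO$.
\end{lem}

\begin{proof}
The first bound is \eqref{schauder}. The strong maximum principle \cite[Theorem 8.19]{GT} gives $u_f<0$ in $\cO$. Suppose the last bound fails. By the Arzel\`a--Ascoli theorem, applied to the conductivities in $C^0$ and to their solutions in $C^1$, there are $f\in\cF_\alpha(R)$ and $x\in\bar\cO$ with $u_f(x)=0$ and $\nabla u_f(x)=0$. Then $x\in\partial\cO$, which contradicts Hopf's lemma.
\end{proof}

\subsection{The flux in coordinates harmonic for $1/f$}

\begin{lem}\label{lem-flux}
Let $0<\alpha<1/2$ and $R>1$. There are $r_0\in(0,1]$ and $C$ with the following property. For every $f\in\cF_\alpha(R)$ and every ball $B=B(x_0,r)\subset\cO$ with $r\le r_0$, there is a bi-Lipschitz map $\Phi\in C^{1+\alpha}(\bar B;\R^d)$ with $\|D\Phi-I\|_\infty\le1/2$ and $[D\Phi]_\alpha\le C$, such that
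$$Z=\frac{D\Phi\,(f\nabla u_f)}{\det D\Phi}\qquad\text{satisfies}\qquad[Z]_{2\alpha}\le Cr^{-\alpha}\ \text{ on }B(x_0,r/2).$$
\end{lem}

\begin{proof}
1. Let the components of $\Phi$ solve
$$\nabla\cdot(f^{-1}\nabla\Phi^k)=0\text{ in }B,\qquad\Phi^k=x_k\text{ on }\partial B.$$
Then $\nabla\cdot(f^{-1}\nabla(\Phi^k-x_k))=\nabla\cdot((f(x_0)^{-1}-f^{-1})e_k)$. Rescaling to the unit ball and applying \eqref{schauder} gives $\|D\Phi-I\|_\infty+r^\alpha[D\Phi]_\alpha\lesssim r^\alpha$. For small $r_0$ this yields the stated properties of $\Phi$, and $\|Z\|_{C^\alpha(B)}\lesssim1$.

2. Fix $x_1\in B(x_0,r/2)$ and $\rho\le r/2$, and work on $B(x_1,\rho)$. Put $E=\nabla u_f(x_1)$, $P=D\Phi(x_1)$ and
$$\phi=f/f(x_1)-1,\qquad v=u_f-E\cdot x,\qquad\Xi=P^{-1}\Phi-x.$$
Then $\phi$, $\nabla v$ and $D\Xi$ are $O(\rho^\alpha)$ in the supremum norm. Also $g$ is the divergence of a field of size $O(\rho)$, and $\rho\le\rho^{2\alpha}$. The equations
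$$\nabla\cdot\big((1+\phi)(E+\nabla v)\big)=g/f(x_1),\qquad\nabla\cdot\big((1+\phi)^{-1}(e_k+\nabla\Xi^k)\big)=0$$
therefore give, in the sense of distributions,
\begin{equation}\label{lin}
\Delta v=-E\cdot\nabla\phi+\nabla\cdot O(\rho^{2\alpha}),\qquad\Delta\Xi^k=\partial_k\phi+\nabla\cdot O(\rho^{2\alpha}).
\end{equation}
Since $D\Phi=P(I+D\Xi)$, expansion to first order yields
$$\frac{\det P}{f(x_1)}P^{-1}Z=E+(\phi-\nabla\cdot\Xi)E+\big((E\cdot\nabla)\Xi+\nabla v\big)+O(\rho^{2\alpha}).$$
Apply $\Delta$ and insert \eqref{lin}. In each of the two brackets the terms containing $\phi$ cancel. Hence
\begin{equation}\label{harm}
\Delta Z=\sum_{k,l}\partial_k\partial_lS_{kl}\quad\text{on }B(x_1,\rho),\qquad\|S_{kl}\|_\infty\lesssim\rho^{2\alpha},
\end{equation}
for vector fields $S_{kl}$ that depend on $x_1$.

3. Let $\omega\in C_c^\infty(B(0,1))$ be radial with integral one, and let $\omega_\rho=\rho^{-d}\omega(\cdot/\rho)$. The function $\omega_{1/2}-\omega$ is radial with integral zero. By Newton's theorem it equals $\Delta\varphi$ for some $\varphi\in C_c^\infty(B(0,1))$. So $\omega_{\rho/2}-\omega_\rho=\rho^2\Delta\varphi_\rho$. Testing \eqref{harm} with $\varphi_\rho(x_1-\cdot)$ and its first derivatives shows that $Z^\rho=(\omega_{\rho/2}-\omega_\rho)*Z$ satisfies
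$$|Z^\rho|\lesssim\rho^{2\alpha},\qquad|\nabla Z^\rho|\lesssim\rho^{2\alpha-1}\qquad\text{on }B(x_0,r/2).$$
On this ball $Z=\omega_{r/2}*Z+\sum_\rho Z^\rho$, where $\rho$ runs through $2^{-k}r$, $k\ge1$. The first term has gradient $O(r^{\alpha-1})$. Since $0<2\alpha<1$, at two points of the ball at distance $a\le r$ the values of $Z$ differ by at most a multiple of
\[r^{\alpha-1}a+\sum_\rho\min\{\rho^{2\alpha},a\rho^{2\alpha-1}\}\lesssim r^{-\alpha}a^{2\alpha}.\qedhere\]
\end{proof}

\subsection{Shears generated by gradients: proof of Lemma \ref{lem-shear}}\label{sec-shear}

We use the variables $z=\lambda y$ and $r=(t-t_0)/\tau\in[0,1]$, and the fast time $\vs=\lambda(t-t_0)=r/\delta^2$. Here $O(\delta)$ denotes a function whose $z$-derivatives of each fixed order, including order zero, are bounded by a constant times $\delta$. Call a function of $(z,r)$ \emph{slow} if its derivatives of each fixed order are bounded and its $z$-gradient is $O(\delta)$. Since $\tau\le1$, we have $\lambda^{-1/2}\le\delta\le1$. So $\chi$, $\Gamma$, $m_0$ and $\partial_tm_0$ are slow.

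\paragraph{Step 1: Averaging.}
We take $w=\delta\lambda^{-1}W(z,r,\vs)$, where
\begin{equation}\label{waves}
W=\sum_la_l\cos\phi_l,\qquad\phi_l=k_l\cdot z-n_l\vs,
\end{equation}
is a finite sum with slow amplitudes $a_l$, fixed wave vectors $k_l$ and fixed positive integer frequencies $n_l$. Part 1 of the lemma holds because $\tau^{-1}\le\lambda$. Moreover $\nabla_yw=\delta\nabla_zW$ and $\partial_tw=\delta W_\vs+\delta^3W_r$. With $X=\Gamma\nabla_zW$, the characteristic equation $dy/dt=v[w]$ becomes
\begin{equation}\label{ode}
\frac{dz}{dr}=\delta^{-1}X-W_\vs X+O(\delta).
\end{equation}
Since $\langle X\rangle=0$, we can define fields $\xi,\xi'$, periodic with mean zero in $\vs$, by
$$\xi_\vs=X,\qquad\xi'_\vs=(\xi\cdot\nabla)X-W_\vs X-\bar X,\qquad\bar X=\big\langle(\xi\cdot\nabla)X-W_\vs X\big\rangle.$$
Substitute $z=\zeta+\delta\xi(\zeta,r,\vs)+\delta^2\xi'(\zeta,r,\vs)$. For small $\delta$ this is a diffeomorphism in $\zeta$ that differs from the identity by $O(\delta)$. With all fields evaluated at $\zeta$, the two sides of \eqref{ode} become
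$$(I+O(\delta))\frac{d\zeta}{dr}+\delta^{-1}\xi_\vs+\xi'_\vs+O(\delta)\qquad\text{and}\qquad\delta^{-1}X+(\xi\cdot\nabla)X-W_\vs X+O(\delta).$$
Therefore
\begin{equation}\label{avg}
\frac{d\zeta}{dr}=\bar X(\zeta,r)+O(\delta).
\end{equation}

\paragraph{Step 2: Choice of the waves.}
Up to errors $O(\delta)$,
$$X=-\sum_la_l\sin\phi_l\,\Gamma k_l,\qquad\xi=-\sum_l\frac{a_l}{n_l}\cos\phi_l\,\Gamma k_l,\qquad W_\vs=\sum_ln_la_l\sin\phi_l.$$
Taking means,
\begin{equation}\label{drift}
\bar X=\sum_{l,l':\,n_l=n_{l'}}\frac{a_la_{l'}}{2n_l}\big(n_l^2+k_l\cdot\Gamma k_{l'}\big)\cos\big((k_l-k_{l'})\cdot z\big)\,\Gamma k_l+O(\delta).
\end{equation}

For each $m=1,\dots,p$ take two waves with wave vectors $e_m+e_j$ and $e_m$, amplitudes $a^{(m)}$ and $1$, and a common frequency $n^{(m)}$. Choose the $n^{(m)}$ distinct, and so large that
$$c_m=\frac{(n^{(m)})^2+(e_m+e_j)\cdot\Gamma e_m}{2n^{(m)}}\ge1.$$
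The terms with $l\ne l'$ in \eqref{drift} then add up to $\cos(z_j)\sum_ma^{(m)}c_m\Gamma(2e_m+e_j)$. The vectors $\Gamma(2e_m+e_j)$ form a basis of $\R^p$. So there are smooth functions $a^{(m)}(y,t)$ for which this sum equals $K\cos(z_j)e_i$.

The terms with $l=l'$ add up to $\sum_md_m\Gamma e_m$, with bounded smooth $d_m(y,t)$. To cancel them we add $2p$ waves with wave vectors $\pm e_m$, each with a new frequency of its own. Such a wave, with amplitude $a$ and frequency $n'$, contributes
$$\pm\frac{a^2((n')^2+\Gamma_{mm})}{2n'}\,\Gamma e_m.$$
We choose $a$ so that the fraction equals $C\mp d_m/2$, where $C>\max_m\|d_m\|_\infty$. All these amplitudes are slow.

Finally we multiply every amplitude by $\vartheta(r)\chi$, where $\vartheta\in C_c^\infty(0,1)$ is fixed with $\int\vartheta^2=1$. Then $w$ has the required support, and
$$\bar X=\vartheta(r)^2K\chi^2\cos(z_j)e_i+O(\delta).$$

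\paragraph{Step 3: The flow.}
Let $b(r)=\int_0^r\vartheta^2$. For $|b|\le1$ let $S_b(z)=z+bK\chi^2\cos(z_j)e_i$. This map preserves $z_j$, and $\chi$ is slow. Hence $\det DS_b=1+O(\delta)$, and $r\mapsto S_{b(r)-b(r')}(z)$ solves \eqref{avg} up to $O(\delta)$. The right side of \eqref{avg} has bounded derivatives in $\zeta$. Apply Gronwall's inequality to this equation and to its derivatives with respect to the initial point, and undo the substitution of Step 1. We find that the flow of \eqref{ode} from time $r'$ to time $r$ satisfies
\begin{equation}\label{flow}
\Psi_{r,r'}=S_{b(r)-b(r')}+O(\delta),\qquad r,r'\in[0,1].
\end{equation}
This includes the inverse maps $\Psi_{r,r'}^{-1}=\Psi_{r',r}$. All these maps equal the identity outside $\lambda Q$.

\paragraph{Step 4: The densities.}
Write $\Psi_*h=(h\circ\Psi^{-1})\det D\Psi^{-1}$. The function $m_0+\mu$ solves the continuity equation with source $\partial_tm_0$. By Duhamel's formula,
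\begin{equation}\label{duh}
\mu(r)=(\Psi_{r,0})_*\mu^{\rm in}+\big((\Psi_{r,0})_*-1\big)m_0(t_0)+\tau\int_0^r\big((\Psi_{r,r'})_*-1\big)\partial_tm_0(t_0+\tau r')\,dr'.
\end{equation}
In particular $\mu$ is smooth and supported in $Q$. The support condition on $\mu^{\rm in}$ gives
$$\bar\mu(r)=\mu^{\rm in}\circ S_{-b(r)}=(S_{b(r)})_*\mu^{\rm in}.$$
In the variable $z$, the function $\mu^{\rm in}$ is bounded in $C^{k_0+1}$. So by \eqref{flow} the first term of \eqref{duh} is within a constant times $\delta$ of $\bar\mu$ in $C^{k_0}$. The other terms are $O(\delta)$, because $m_0$ and $\partial_tm_0$ are slow. This proves the bounds on derivatives.

For the weak norm, suppose that $\Psi^a=(1-a)\Psi^0+a\Psi^1$, $0\le a\le1$, are diffeomorphisms. Differentiating $\int(\varphi\circ\Psi^a)h$ in $a$, for a test function $\varphi$, gives
\begin{equation}\label{hom}
\Psi^1_*h-\Psi^0_*h=-\nabla\cdot\int_0^1\Psi^a_*\big[(\Psi^1-\Psi^0)h\big]\,da,
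\end{equation}
where the push-forward acts on each component. We apply this to $(\Psi^0,\Psi^1)=(S_b,\Psi_{r,r'})$ and to $({\rm id},S_b)$, with $b=b(r)-b(r')$. In both cases $\Psi^a$ has Jacobian $1+O(\delta)$ and is the identity outside $\lambda Q$. So for small $\delta$ it is a diffeomorphism, and the field in \eqref{hom} vanishes outside $\lambda Q$.

In the first case this field is bounded by a multiple of $\delta\|h\|_\infty$. In the second case, for slow $h$, it equals $h_1\cos(z_j)e_i+O(\delta)$, where $h_1=bK\chi^2h$ is slow. Moreover
$$\partial_i(h_1\cos z_j)=\partial_j(\partial_ih_1\sin z_j)-\partial_i(\partial_jh_1\sin z_j),$$
and $\nabla h_1=O(\delta)$. We use the first case for the first term of \eqref{duh}, and both cases for the other two. It follows that $\mu-\bar\mu=\nabla_z\cdot\Lambda$, with $\|\Lambda\|_\infty\lesssim\delta$ and $\Lambda=0$ outside $\lambda Q$. Since $\nabla_z=\lambda^{-1}\nabla_y$, the lemma is proved. \qed

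\section{Proof of Lemma \ref{lem-ref}}\label{sec-ref}

In this section implied constants depend only on $p$, $k_0$ and the order of differentiation. They do not depend on $M$. Put
$$L=M^\eta,\quad N=\lceil M^{\gamma+2\eta}\rceil,\quad n=pN^2,\quad\nu=L\lambda,\quad D=\frac1{N\nu},\quad K=D\lambda'=\frac M{NL},\quad E=\frac{LA}N.$$
By \eqref{quarter} and the choice of $k_0$, for large $M$ we have
$$2n+1\le M^{2\gamma+5\eta},\qquad NL\le M,\qquad N^{k_0}\ge L^{k_0}\ge M^2,\qquad A/M\le E\le M^{-\eta}A'.$$
It therefore suffices to prove (i) and (iii) with $O(E)$ in place of $A'/2$, and (ii) with $O(LA)$ in place of $MA$, and then to take $M$ large.

\paragraph{Step 1: Smoothing and subdivision.}
Choose $\omega\in C_c^\infty(B(0,1))$ with integral one and with vanishing moments of orders $1,\dots,k_0$. Let $\omega^\nu=\nu^p\omega(\nu\,\cdot)$. Then
$$\mu^\pm-\omega^\nu*\mu^\pm=\nabla\cdot\Big(\nu^{-1}\int\!\!\int_0^1x\,\omega(x)\,\mu^\pm(\cdot-ax/\nu)\,da\,dx\Big).$$
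The Taylor polynomial of $\mu^\pm$ of degree $k_0-1$ does not contribute to the integral. Hence
\begin{equation}\label{moll}
\|\mu^\pm-\omega^\nu*\mu^\pm\|_{-,Q'}\lesssim\nu^{-k_0-1}A\lambda^{k_0}\le E/\lambda'.
\end{equation}
The gradient bound on $\mu^\pm$ also gives $\|\mu^\pm-\omega^\nu*\mu^\pm\|_\infty\lesssim A$.

Write $\mu^+-\mu^-=\nabla\cdot\Lambda$, with $\Lambda$ supported in $Q$ and $\|\Lambda\|_\infty\le A/\lambda$. Define
$$\hat\mu_0=\omega^\nu*\mu^-,\qquad\hat\mu_l=\hat\mu_{l-1}+\partial_{i_l}\varrho_l,\qquad\varrho_l=N^{-2}\omega^\nu*\Lambda_{i_l},\qquad l=1,\dots,n.$$
Each direction occurs $N^2$ times, so $\hat\mu_n=\omega^\nu*\mu^+$. For all $k\ge0$,
\begin{equation}\label{hat}
\|\nabla^k\varrho_l\|_\infty\lesssim DE\nu^k,\qquad\|\nabla^{k+1}\hat\mu_l\|_\infty\lesssim NE\nu^{k+1},\qquad\|\hat\mu_l-\mu^-\|_\infty\lesssim LA.
\end{equation}
In particular $\|\mu^+-\mu^-\|_\infty\lesssim LA$.

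\paragraph{Step 2: Definition of $\mu_l^0$.}
Fix $l$ and write $i,j,\varrho,\hat\mu$ for $i_l,j_l,\varrho_l,\hat\mu_{l-1}$. For a function $H(y,\vs)$ let $[H](y)=H(y,\lambda'y_j)$. The powers of $\cos\vs$ are linearly independent, so there is a trigonometric polynomial $\Theta'$ with
$$\langle\Theta'\cos\vs\rangle=1,\qquad\langle\Theta'\cos^k\vs\rangle=0\quad\text{for }k=0\text{ and }2\le k\le k_0.$$
It has a periodic primitive $\Theta$. Put
$$F(y)=\Big\langle\int_0^{D\cos\vs}\hat\mu(y-ae_i)\,da\Big\rangle,\qquad c=-\frac{\varrho+F}D.$$
As $\langle\cos\vs\rangle=0$, we may subtract $\hat\mu(y)$ from the integrand of $F$. So $\|\nabla^kF\|_\infty\lesssim D^2\|\nabla^{k+1}\hat\mu\|_\infty\lesssim DE\nu^k$, and
\begin{equation}\label{cbd}
\|\nabla^kc\|_\infty\lesssim E\nu^k,\qquad k\ge0.
\end{equation}
We define
$$\mu_l^0=\hat\mu+\frac1{\lambda'}\partial_j[c\,\Theta]=[U],\qquad U(y,\vs)=\hat\mu(y)+c(y)\Theta'(\vs)+\frac1{\lambda'}\partial_jc(y)\Theta(\vs).$$
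Its support lies within distance $1/\nu+D\le2/\lambda$ of $Q$, and
\begin{equation}\label{in}
\|\mu_l^0-\hat\mu_{l-1}\|_{-,Q'}\lesssim E/\lambda'.
\end{equation}

\paragraph{Step 3: Proof of (i) and (ii).}
Since $i\ne j$, we have $\mu_l^b=\hat\mu+[U_b]$ with
$$U_b(y,\vs)=U(y-bD\cos\vs\,e_i,\vs)-\hat\mu(y).$$
By \eqref{hat}, \eqref{cbd} and $D\nu=1/N$, we have $|\nabla_y^k\partial_\vs^{k'}U_b|\lesssim E\nu^k$ for all $k,k'\ge0$. For the part of $U_b$ involving $\hat\mu$, either the difference or a $\vs$-derivative supplies the necessary factor $D\nu$. It follows that $\|\nabla^k[U_b]\|_\infty\lesssim E(\lambda')^k$ for $k\ge0$. Also $\|\nabla^k\hat\mu\|_\infty\lesssim NE\nu^k\le E(\lambda')^k$ for $k\ge1$, because $N\nu\le\lambda'$. This gives (i), and with the last bound in \eqref{hat} it gives (ii).

\paragraph{Step 4: Proof of (iii).}
We have
$$\mu_l^1=\mu_l^0-\partial_i[G],\qquad G(y,\vs)=\int_0^{D\cos\vs}U(y-ae_i,\vs)\,da,$$
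and $G$ vanishes for $y\notin Q'$. We compute the contributions of the three terms of $U$ to $\langle G\rangle$. The first is $F$. By Taylor's formula and the moment conditions on $\Theta'$, the second is
$$Dc+O\big(D^{k_0+1}\|\nabla^{k_0}c\|_\infty\big)=Dc+O(DEN^{-k_0}).$$
The third is $O(DE\nu/\lambda')$. Both errors are $O(E/\lambda')$, since $D\lambda'=K\le N^{k_0}$ and $D\nu\le1$. By the choice of $c$,
\begin{equation}\label{mean}
\|\langle G\rangle+\varrho\|_\infty\lesssim E/\lambda'.
\end{equation}

For the oscillating part let $H(y,\vs)=\int_0^\vs(G-\langle G\rangle)\,d\vs'$. This function is periodic, and $|\nabla_yH|\lesssim D\sup|\nabla_yU|\lesssim E$. Since $i\ne j$, the chain rule gives
\begin{equation}\label{osc}
\partial_i\big[G-\langle G\rangle\big]=\frac1{\lambda'}\big(\partial_j[\partial_iH]-\partial_i[\partial_jH]\big).
\end{equation}
Finally,
$$\mu_l^1-\hat\mu_l=(\mu_l^0-\hat\mu_{l-1})-\partial_i\big(\langle G\rangle+\varrho\big)-\partial_i\big[G-\langle G\rangle\big].$$
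By \eqref{in}, \eqref{mean} and \eqref{osc}, $\|\mu_l^1-\hat\mu_l\|_{-,Q'}\lesssim E/\lambda'$. Together with \eqref{moll}, \eqref{in} and the triangle inequality, this proves (iii). \qed

\begin{thebibliography}{99}\small
\bibitem{AN} D.~E. Apushkinskaya and A.~I. Nazarov, \emph{On the boundary point principle for divergence-type equations}, Rend. Lincei Mat. Appl., 30 (2019), pp.~677--699.
\bibitem{AV} S. Armstrong and V. Vicol, \emph{Anomalous diffusion by fractal homogenization}, Ann. PDE, 11 (2025).
\bibitem{BN} M. Bachmayr and V.~K. Nguyen, \emph{Identifiability of diffusion coefficients for source terms of non-uniform sign}, Inverse Probl. Imaging, 13 (2019), pp.~1007--1021.
\bibitem{BCDPW} A. Bonito, A. Cohen, R. DeVore, G. Petrova and G. Welper, \emph{Diffusion coefficients estimation for elliptic partial differential equations}, SIAM J. Math. Anal., 49 (2017), pp.~1570--1592.
\bibitem{Ch} J. Charrier, \emph{Strong and weak error estimates for elliptic partial differential equations with random coefficients}, SIAM J. Numer. Anal., 50 (2012), pp.~216--246.
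\bibitem{CL} A. Cheskidov and X. Luo, \emph{Nonuniqueness of weak solutions for the transport equation at critical space regularity}, Ann. PDE, 7 (2021).
\bibitem{CCS} M. Colombo, G. Crippa and M. Sorella, \emph{Anomalous dissipation and lack of selection in the Obukhov--Corrsin theory of scalar turbulence}, Ann. PDE, 9 (2023).
\bibitem{CHR} M. Colombo, E. Hess-Childs and K. Rowan, \emph{Effective Lagrangian regularity and the uniqueness threshold for random H\"older velocity fields}, arXiv:2608.05931 (2026).
\bibitem{CET} P. Constantin, W. E and E.~S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys., 165 (1994), pp.~207--209.
\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, Jr., \emph{Dissipative continuous Euler flows}, Invent. Math., 193 (2013), pp.~377--407.
\bibitem{D03} N. Depauw, \emph{Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan}, C. R. Math. Acad. Sci. Paris, 337 (2003), pp.~249--252.
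\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{GN} M. Giordano and R. Nickl, \emph{Consistency of Bayesian inference with Gaussian process priors in an elliptic inverse problem}, Inverse Problems, 36 (2020), 085001.
\bibitem{I18} P. Isett, \emph{A proof of Onsager's conjecture}, Ann. of Math., 188 (2018), pp.~871--963.
\bibitem{LCH} Y. Liu, X. Chang and Q. Hu, \emph{Minimax estimation of linear functionals in the Darcy inverse problem}, arXiv:2611.01290 (2026).
\bibitem{MS} S. Modena and L. Sz\'ekelyhidi, Jr., \emph{Non-uniqueness for the transport equation with Sobolev vector fields}, Ann. PDE, 4 (2018).
\bibitem{N23} R. Nickl, \emph{Bayesian Non-linear Statistical Inverse Problems}, EMS Press, 2023.
\bibitem{NVW} R. Nickl, S. van de Geer and S. Wang, \emph{Convergence rates for penalized least squares estimators in PDE constrained regression problems}, SIAM/ASA J. Uncertain. Quantif., 8 (2020), pp.~374--413.
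\bibitem{OAI} OpenAI, \emph{Nonuniqueness for bounded measurable scalar conductivities in three dimensions}, preprint (2026).
\bibitem{OZ} H. Owhadi and L. Zhang, \emph{Metric-based upscaling}, Comm. Pure Appl. Math., 60 (2007), pp.~675--723.
\bibitem{RW} M. Rei\ss\ and S. Wang, preprint on minimax rates in the Darcy problem (2026), as described in \cite{LCH}.
\bibitem{R81} G.~R. Richter, \emph{An inverse problem for the steady state diffusion equation}, SIAM J. Appl. Math., 41 (1981), pp.~210--221.
\bibitem{SVM} J.~A. Sanders, F. Verhulst and J. Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed., Springer, 2007.
\bibitem{VW} A.~W. van der Vaart and J.~A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.
\bibitem{W26} S. Wang, \emph{Global polynomial-time estimation in statistical nonlinear inverse problems via generalized stability}, arXiv:2601.09007 (2026).
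\end{thebibliography}

\end{document}
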